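# Cyclicity and simplicity of tensor products over quantum affine $\mathfrak{gl}(M|N)$ are decided by pairs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M,N\ge1$, let $q\in\mathbb C^\times$ not be a root of unity, and let $U=U_q(\widehat{\mathfrak{gl}}(M|N))$. All modules are finite-dimensional. A tensor product of simple modules is *cyclic* if it is generated by the tensor product of the highest $\ell$-weight vectors. A simple module $X$ is *real* if $X\otimes X$ is simple.

### Previous results

Zhang [Z1, Theorem 6.1] gave a sufficient condition for a product of fundamental modules $V^\pm_{r,a}$ to be cyclic when all positive factors precede all negative ones. He deduced that simplicity of products of fundamental modules is decided by pairs. Cyclicity for arbitrary sequences of signs was left open [Z1, §8]. Certain products of Kirillov–Reshetikhin modules are treated in [Z3].

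Kwon and Lee [KL] related polynomial modules to modules over ordinary quantum affine algebras by truncation. For the super Yangian, Futorny, Li and Zhang [FLZ] determined when a product of two covariant or essentially typical evaluation modules is simple. They also treated any number of covariant factors, using a reduction to pairs for that class (see also [LM]).

To my knowledge, the reduction to pairs for arbitrary simple modules was known only in the non-super case.

**Theorem H** (Hernandez [H1, H2]). *Let $Y_1,\dots,Y_p$ be simple modules over an ordinary quantum affine algebra whose parameter is not a root of unity. If $Y_i\otimes Y_j$ is cyclic (respectively simple) for all $i<j$, then so is $Y_1\otimes\dots\otimes Y_p$.*

### New results

Let $X_1,\dots,X_p$ be **arbitrary** simple $U$-modules. They need not be real, polynomial, or of integral weight, and $M=N$ is allowed.

**Theorem A.** *The product $X_1\otimes\dots\otimes X_p$ is cyclic if and only if $X_i\otimes X_j$ is cyclic for all $i<j$. The same holds with "simple" in place of "cyclic".*

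Theorem H cannot be transported by truncation alone. Truncation reaches only polynomial modules, kills composition factors, and does not respect highest weights. Our main work is to remove these three obstacles.

**Theorem B.** *There are an integer $N'$ and simple $U_{q^{-1}}(\widehat{\mathfrak{gl}}_{N'})$-modules $Y_1,\dots,Y_p$ with the following property. For any distinct indices $i_1,\dots,i_k$, the product $X_{i_1}\otimes\dots\otimes X_{i_k}$ is cyclic (respectively simple) if and only if $Y_{i_1}\otimes\dots\otimes Y_{i_k}$ is.*

Let $R_{X,Y}(t)$ be the normalized $R$-matrix, defined in §3.

**Theorem C.** *The product $X_1\otimes\dots\otimes X_p$ is cyclic if and only if $R_{X_i,X_j}(t)$ is regular at $t=1$ for all $i<j$ and the ordered product of the non-real factors is cyclic.*

**Corollary D.** *For any signs $\varepsilon_i$, the product $V^{\varepsilon_1}_{r_1,a_1}\otimes\dots\otimes V^{\varepsilon_p}_{r_p,a_p}$ is cyclic if and only if $\Delta_{ij}\ne0$ for all $i<j$. Here, with $u=\min(r_i,r_j)$,*
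$$
\Delta_{ij}=\begin{cases}\prod_{l=1}^{u}\bigl(a_i-a_jq^{\mp2(r_j-u+l)}\bigr)&\varepsilon_i=\varepsilon_j=\pm,\\ a_i-a_jq^{2r_i+2}&(\varepsilon_i,\varepsilon_j)=(+,-),\\ a_i-a_jq^{2N-2M-2r_i-2}&(\varepsilon_i,\varepsilon_j)=(-,+).\end{cases}
$$

Corollary D is the cyclicity statement sought in [Z1, §8], together with its converse. Theorem H is used only to deduce Theorem A from Theorem B. The other results do not depend on it.

Several ideas are borrowed. The use of $R_{Y,Y}(1)=1$ for real $Y$ comes from [NT, KKKO1], and Theorem C is modelled on a $p$-adic theorem of [GM]. Lowering pole orders by a real module is an idea of [KKKO2]. Lemma 5(b) is a form of the odd reflection rule of [Mo, Lu, LZ].

## 2. Conventions and standard facts

We follow [Z1]. An index $i\in I=\{1,\dots,M+N\}$ is even if $i\le M$ and odd otherwise. Put $q_i=q$ or $q^{-1}$ accordingly. Let
$$
\begin{aligned}R(z,w)={}&\sum_i(zq_i-wq_i^{-1})E_{ii}\otimes E_{ii}+(z-w)\sum_{i\ne j}E_{ii}\otimes E_{jj}\\&+\sum_{i<j}\bigl(z(q_i-q_i^{-1})E_{ji}\otimes E_{ij}+w(q_j-q_j^{-1})E_{ij}\otimes E_{ji}\bigr).\end{aligned}
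$$
Then $R(z,z)$ is a multiple of the graded flip, and $R_{12}(z,w)R_{21}(w,z)$ is a nonzero scalar polynomial.

The algebra $U$ is generated by the coefficients of two matrices $S(z)=(s_{ij}(z))$ and $T(z)$, which are series in $z$ and $z^{-1}$ respectively. They satisfy
$$R_{23}(z,w)S_{12}(z)S_{13}(w)=S_{13}(w)S_{12}(z)R_{23}(z,w)\tag{1}$$
and its analogues involving $T$. The matrix $S_0=S(0)$ is upper triangular, $T_0=T(\infty)$ is lower triangular, and their diagonals are mutually inverse. The coproduct is $s_{ij}\mapsto\sum_k\pm s_{ik}\otimes s_{kj}$.

Relation (1) gives $[s_{ii}(z),s_{ii}(w)]=0$ and, for $i\ne k$,
$$(z-w)[s_{ij}(z),s_{kl}(w)]=a\,s_{kj}(z)s_{il}(w)+b\,s_{kj}(w)s_{il}(z).\tag{2}$$
Here the bracket is the supercommutator, and $a,b$ are linear forms in $z,w$.

For $J\subset I$, the entries with indices in $J$ generate a subalgebra $U_J$ and satisfy the relations of the corresponding smaller algebra. If $J$ consists of $N'$ odd indices, that algebra is $U_{q^{-1}}(\widehat{\mathfrak{gl}}_{N'})$.

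A vector has weight $\mu$ if $s_{ii}(0)$ acts on it by $q_i^{\mu_i}$. Thus $s_{ij}$ has weight $\epsilon_i-\epsilon_j$. The module $X_t$ is obtained from $X$ by $z\mapsto tz$. For a $U_q(\mathfrak{gl}(M|N))$-module $L$, the evaluation module $\mathrm{ev}_eL$ has
$$S(z)=S_0-(z/e)T_0,\qquad T(z)=-(e/z)S(z).$$
We write $X\simeq Y$ for isomorphism up to a one-dimensional tensor factor. Such factors commute with simple modules and affect neither cyclicity nor simplicity.

We use the following known facts.

**(F1)** [Z1, §2.2] Let $\lambda_i(z)$ be the eigenvalue of $s_{ii}(z)$ on the highest $\ell$-weight vector of a simple module $X$. The tuple of divisors $\operatorname{div}X=(\operatorname{div}(\lambda_i/\lambda_{i+1}))_i$ determines $X$ up to $\simeq$. The tuples that occur are the sums of the following *generators*: $[u]-[uq_i^{-2}]$ at a node $i\ne M$, and $[u]-[v]$ at the node $M$, where $u,v\in\mathbb C^\times$. We denote the latter by $\delta(u,v)$.

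**(F2)** [Z2] The submodule generated by a highest $\ell$-weight vector is spanned by its images under products of entries below the diagonal.

**(F3)** [Z1, §7] The twisted dual $X\mapsto X^\vee$ is an exact contravariant involution preserving weight multiplicities. It satisfies $(X\otimes Y)^\vee\cong X^\vee\otimes Y^\vee$ and $(X_t)^\vee=(X^\vee)_{1/t}$. A product of simple modules is simple if and only if it and its dual are cyclic.

**(F4)** [Z1, §5], [Z2] For $\mathfrak{gl}(1|1)$, every simple module is, up to $\simeq$, a product of two-dimensional evaluation modules with no cancellation between their divisors.

**(F5)** [Zr] The Kac modules $K_c$, induced from the character $s_{ii}(0)=c$ for $i\le M$ and $s_{ii}(0)=1$ for $i>M$, form an algebraic family of dimension $2^{MN}$. They are simple for generic $c\in\mathbb C^\times$. In that case $\operatorname{div}(\mathrm{ev}_vK_c)=\delta(c^2v,v)$.

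Every generator in (F1) comes from an evaluation module. We may therefore work with subquotients of products of simple evaluation modules. On these, $S(z)$ is a polynomial with leading coefficient proportional to $T_0$, and $T(z)$ is a scalar multiple of $S(z)$.

## 3. Real factors

For a module $Z$, put
$$H(Z)=\{\xi\in Z^*:\ \xi\circ s_{ij}(z)=0\text{ for all }i>j\}.$$
By (F2) and induction on weights, a product $Z$ of simple modules is cyclic if and only if $\dim H(Z)=1$. For simple $Y$, let $y^*$ span $H(Y)$. It is supported on the highest weight space.

**Lemma 1.** *If $Y$ is simple, then for all but finitely many $t$,*
$$H(Z\otimes Y_t)=H(Z)\otimes y^*,\qquad H(Y_t\otimes Z)=y^*\otimes H(Z).$$

*Proof.* The inclusions $\supset$ follow from the coproduct. Let $\xi$ lie in the limit, as $t\to\infty$, of $H(Z\otimes Y_t)$ in the Grassmannian. It suffices to show that $\xi\in H(Z)\otimes y^*$.

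Replace $z$ by $z/t$ in $S_Z(z)S_Y(tz)$ and pass to the limit. Then $\xi$ kills $\sum_{k\ge i}\pm s_{ik}(0)\otimes s_{kj}(z)$ for $i>j$. By descending induction on $i$, it kills $1\otimes s_{ij}(z)$. Hence $\xi=\eta\otimes y^*$.

Now keep $z$ fixed and take the leading term in $t$. Then $\xi$ kills the entries of $S_Z(z)T_{0,Y}$ below the diagonal. Since $T_0$ acts on $y^*$ by an invertible diagonal matrix, $\eta\in H(Z)$. The other order is treated in the same way, by ascending induction on $j$. ∎

By Lemma 1 and (F3), $X_t\otimes Y$ is simple for simple $X,Y$ and generic $t$. Comparing highest $\ell$-weights gives a unique isomorphism
$$R_{X,Y}(t):X_t\otimes Y\to Y\otimes X_t$$
sending $x\otimes y$ to $y\otimes x$, where $x,y$ are the highest vectors. It is the unique solution of a linear system polynomial in $t$, so it is rational in $t$. Its inverse is $R_{Y,X}(1/t)$.

If $X\otimes Y$ is cyclic, then $R_{X,Y}$ is regular at $1$. Otherwise its leading Laurent coefficient would be a nonzero morphism killing $x\otimes y$. In particular, $R_{Y,Y}(1)=1$ for real $Y$.

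**Lemma 2.** *Deleting a factor from a cyclic (respectively simple) product of simple modules leaves a cyclic (respectively simple) product.*

*Proof.* If $A\otimes Y\otimes B$ is cyclic, so is $A\otimes Y_t\otimes B$ for generic $t$, by semicontinuity. The latter is isomorphic to $Y_t\otimes A\otimes B$, so Lemma 1 shows that $A\otimes B$ is cyclic. For simplicity, use (F3). ∎

**Lemma 3.** *Let $Y$ be simple, let $f:P\to Q\otimes Y$ be a morphism, and put $\varphi(\zeta)=(\zeta\otimes y^*)\circ f$. Let $\zeta\in Q^*$ be supported on one weight space. Suppose that $\varphi(\zeta)\in H(P)$ and that $\varphi$ is injective on covectors supported on higher weights. Then $\zeta\in H(Q)$. The same holds for $f:P\to Y\otimes Q$.*

*Proof.* Let $i>j$, and assume inductively that $\zeta s_{ik}(z)=0$ for $k<j$. Then
$$(\zeta\otimes y^*)s_{ij}(z)=\pm\lambda_j(z)\,\zeta s_{ij}(z)\otimes y^*.$$
Composing with $f$ gives $\varphi(\zeta s_{ij}(z))=0$, so $\zeta s_{ij}(z)=0$. For $Y\otimes Q$, use descending induction on $i$. ∎

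**Proof of Theorem C.** Necessity follows from Lemma 2. For sufficiency, insert the real factors one at a time. Thus let $A\otimes B$ be a cyclic product of simple modules, let $Y$ be real, and suppose that the composites of normalized $R$-matrices
$$\rho(t):A\otimes Y_t\to Y_t\otimes A,\qquad\tau(t):Y_t\otimes B\to B\otimes Y_t$$
are regular at $1$. We show that $Z=A\otimes Y\otimes B$ is cyclic.

Put $\varphi_A(\zeta)=(y^*\otimes\zeta)\rho(1)$ and $\varphi_B(\zeta)=(\zeta\otimes y^*)\tau(1)$. Both maps are injective. Indeed, by Lemma 3, a kernel element of maximal weight lies in $H(A)$ or $H(B)$. These spaces are spanned by the top covectors, which the normalized $R$-matrices do not kill.

For generic $t$, the module $A\otimes Y_t\otimes Y\otimes B$ is isomorphic to $Y_t\otimes Z$ via $\rho(t)$. It is also isomorphic to $Z\otimes Y_t$ via $\tau(t)R_{Y,Y}(t)$. Lemma 1 gives
$$(y^*\otimes H(Z))\circ\rho(t)=(H(Z)\otimes y^*)\circ\tau(t)R_{Y,Y}(t).$$
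Both parametrizations by $H(Z)$ remain injective at $t=1$, so we may pass to the limit:
$$(\varphi_A\otimes1)H(Z)=(1\otimes\varphi_B)H(Z)\quad\text{in }(A\otimes Y)^*\otimes(Y\otimes B)^*.$$
This space lies in $\operatorname{Im}\varphi_A\otimes\operatorname{Im}\varphi_B$. Since $\varphi_A$ is injective, $H(Z)\subset A^*\otimes\operatorname{Im}\varphi_B$. Lemma 3, applied to $1\otimes\tau(1):Z\to A\otimes B\otimes Y$, now gives $H(Z)\subset(1\otimes\varphi_B)H(A\otimes B)$. Hence $\dim H(Z)=1$. ∎

**Corollary 4.** *Let $K$ be real.*

(a) *For simple $X$, the product $K\otimes X$ is simple if and only if $R_{K,X}$ is regular and invertible at $1$.*

(b) *If every $K\otimes X_j$ is simple, then inserting $K$ anywhere in $X_1\otimes\dots\otimes X_p$ changes neither cyclicity nor simplicity.*

*Proof.* The module $K^\vee$ is real, and $R_{K^\vee,X^\vee}$ is, up to sign, the transpose of $R_{X,K}$. Apply Theorem C and (F3). ∎

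**Proof of Corollary D.** Write $V_i=V^{\varepsilon_i}_{r_i,a_i}$. For the signs $(+,+)$, $(-,-)$ and $(+,-)$, the product $V_i\otimes V_j$ is cyclic exactly when $\Delta_{ij}\ne0$ [Z1, Theorem 6.1 and Lemma 6.12]. By [Z1, Lemma 7.1],
$$(V^+_{r,a})^\vee\simeq V^+_{r,a^{-1}q^{2(M-N+1+r)}},\qquad(V^-_{r,a})^\vee\simeq V^-_{r,a^{-1}q^{-2r-2}}.\tag{3}$$
Since $\Delta_{ii}\ne0$, fundamental modules are real by (F3).

For the signs $(-,+)$, Theorem C and transposition show that $V_i\otimes V_j$ is cyclic if and only if $V_j^\vee\otimes V_i^\vee$ is. By (3), this means $\Delta_{ij}\ne0$. Theorem C now gives the result for any number of factors. ∎

## 4. Changing the order of the indices

Let $\mathcal R_i$ be the span of the coefficients of the $i$-th row of $S(z)$, acting on a given module. Relation (2) gives $\mathcal R_i\mathcal R_k=\mathcal R_k\mathcal R_i$. So when computing $Uv$, **we may apply the rows in any prescribed order**.

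Let $\prec$ be a total order on $I$. A nonzero vector $v$ is *$\prec$-highest* if $s_{ij}(z)v=0$ for $i\prec j$, and $s_{ii}(z)v=\lambda_i(z)v$ for some scalar polynomials $\lambda_i$.

**Lemma 5.** *Let $X$ be simple.*

(a) *$X$ has a unique $\prec$-highest line. It is a weight space, and its weight $\mu$ maximizes $\sum_{k\in J}\mu_k$ for every initial segment $J$ of $\prec$.*

(b) *Let $i\prec j$ be adjacent and of opposite parity, and let $\prec'$ be obtained by exchanging them. Write $\operatorname{div}(\lambda_i/\lambda_j)=D_+-D_-$, with $D_\pm$ effective and disjoint. Then the $\prec'$-highest vector has weight $\mu-(\deg D_+)(\epsilon_i-\epsilon_j)$. Its eigenvalues satisfy $\lambda'_k=\lambda_k$ for $k\ne i,j$, and*
$$\operatorname{div}(\lambda_i'/\lambda_i)=q_i^{-2}D_+-D_+,\qquad\operatorname{div}(\lambda_j'/\lambda_j)=q_i^{-2}D_--D_-,$$
*where $q_i^{-2}$ multiplies the points of a divisor.*

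*Proof.* (a) Let $v$ be $\prec$-highest, and apply the rows in the order $i_1\prec i_2\prec\cdots$. Row $i_1$ acts on $v$ by scalars. The other rows cannot raise the $i_1$-coordinate of the weight, and they lower it if column $i_1$ occurs. If that column does not occur, row $i_2$ acts by scalars, and so on. Thus $X=Uv$ is the sum of $\mathbb Cv$ and of lexicographically smaller weight spaces. This proves uniqueness.

Among the weights maximizing $\sum_{k\in J}\mu_k$, take the lexicographically largest. Its weight space is killed by $s_{kl}(z)$ for $k\prec l$. By (2), the diagonal entries commute on it, so it contains a $\prec$-highest vector.

(b) Let $\Theta=U_{\{i,j\}}v$. By (a), $\Theta$ is killed by $s_{kl}(z)$ whenever $k\prec l$ and $(k,l)\ne(i,j)$. By (2), each $s_{kk}(z)$ with $k\ne i,j$ then commutes with $U_{\{i,j\}}$ on $\Theta$, so it acts by $\lambda_k$.

Hence a vector of $\Theta$ that is highest for one of the two orders of $\{i,j\}$ is $\prec$-highest or $\prec'$-highest accordingly. By uniqueness, every nonzero submodule of $\Theta$ contains $v$, so $\Theta$ is simple.

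By (F4), it remains to check the formulas on a two-dimensional evaluation module. There the eigenvalue of $s_{kk}(z)$ on weight $\mu$ has its zero at $eq_k^{2\mu_k}$. The formulas follow because $q_j=q_i^{-1}$. ∎

In a product of simple modules, the product of the $\prec$-highest vectors is $\prec$-highest, and the eigenvalues multiply. By (a), it spans a weight space. We call the unique composition factor having this weight the *$\prec$-top factor*.

## 5. Polynomial modules

Write $b\langle k\rangle=bq^{2k}$, and order each coset of $q^{2\mathbb Z}$ by $b<b\langle1\rangle$.

Let $W[b]$ be $W=\mathbb C^{M|N}$ with $S(z)=-R_{21}(z/b,1)$. It is an evaluation module with weights $-\epsilon_i$, isomorphic to $\mathbf W(b^{-1})$ of [Z1]. A *polynomial module* of degree $d$ with *labels* $b_1,\dots,b_d$ is a module presented as a subquotient of $W[b_1]\otimes\dots\otimes W[b_d]$. We write its weights as $-\sum m_i\epsilon_i$, with $m_i\ge0$.

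By [Z1, §7], $W[b]^\vee$ is $W[b^{-1}]$ up to rescaling $S$ and $T$ by scalar series. We absorb this rescaling into $\vee$. Then $\vee$ preserves polynomial modules and inverts labels.

We recall the consequences of Schur–Weyl duality that we need [BKK, Mi, CW].

**(F6)** Over $U_q(\mathfrak{gl}(M|N))$, the module $W^{\otimes d}$ is semisimple. Its simple constituents $L_\nu$ are indexed by the Young diagrams with $d$ boxes that avoid the box $(N+1,M+1)$. Their characters are hook Schur polynomials. Moreover:

- $L_\nu\otimes W=\bigoplus_\square L_{\nu+\square}$. The Jucys–Murphy operator $S_0^{-1}T_0\in\operatorname{End}L_\nu\otimes\operatorname{End}W$ acts on $L_{\nu+\square}$ by $q^{-2c(\square)}$, where $c(i,j)=j-i$.
- To find the $\prec$-highest weight of $L_\nu$, run through the indices in decreasing order. An odd index removes the first remaining row, and an even index removes the first remaining column. Then $m_i$ is the number of boxes removed by $i$.

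On the $\prec$-highest vector of $\mathrm{ev}_eL_\nu$, the polynomial $\lambda_i$ has a single zero, located at
$$e\langle m_i\rangle\ \ (i\text{ odd}),\qquad e\langle-m_i\rangle\ \ (i\text{ even}).\tag{4}$$

For any module $X$, relation (1) says that $S_X(b)$ followed by the flip is a morphism $X\otimes W[b]\to W[b]\otimes X$. For $X=\mathrm{ev}_eL_\nu$, (F6) gives
$$S_X(b)\big|_{L_{\nu+\square}}=\Bigl(1-\frac b{e\langle c(\square)\rangle}\Bigr)S_0.\tag{5}$$

**Lemma 6.** *After rescaling $S$ and $T$, the module $\mathrm{ev}_eL_\nu$ is a polynomial module $E(\nu,e)$ with labels $e\langle c(\square)\rangle$, $\square\in\nu$.*

*Proof.* Start from $W[e]$ and add boxes one at a time. Let $X=\mathrm{ev}_eL_\nu$ and $b=e\langle c(\square)\rangle$. By (5), the kernel of the morphism above is $L_{\nu+\square}$.

At $z=b$, the matrix $S_{W[b]}(z)$ is a multiple of the flip. Hence the quadratic polynomial $S_X(z)S_{W[b]}(z)$ vanishes at $z=b$ on this kernel. Comparing constant and leading terms, it equals $(1-z/b)(S_0-(z/e)T_0)$ there. ∎

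For a polynomial module $Z$ and $J\subset I$, let $\operatorname{tr}_JZ$ be the sum of the weight spaces with $m_k=0$ for all $k\notin J$.

**Lemma 7.** *The functor $\operatorname{tr}_J$ to $U_J$-modules is exact and monoidal. For $v\in\operatorname{tr}_JZ$ we have $\operatorname{tr}_J(Uv)=U_Jv$. In particular, $\operatorname{tr}_J$ sends a simple module to a simple module or to zero.*

*Proof.* For $k\notin J$, the entry $s_{kl}(z)$ acts on $\operatorname{tr}_JZ$ by $\delta_{kl}\prod_r(1-z/b_r)$. This gives monoidality, and exactness is clear. To compute $Uv$, apply the rows outside $J$ first. In the remaining product of rows from $J$, any column $k\notin J$ makes $m_k$ positive. ∎

**Intertwiners.** Let $F=E(\nu,e)$, and let $S^\circ(z)=S_0-(z/e)T_0$ be its evaluation matrix. For $Z=W[b_1]\otimes\dots\otimes W[b_d]$, define the morphism
$$\mathcal L_{F,Z}(t)=\text{flip}\circ S^\circ_d(tb_d)\cdots S^\circ_1(tb_1):\ F_t\otimes Z\to Z\otimes F_t,$$
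where $S_r^\circ$ acts on $F$ and the $r$-th factor of $Z$.

This map sends $F\otimes Z'$ into $Z'\otimes F$ for every submodule $Z'\subset Z$. To see this, replace $F$ by the product $\bigotimes_lW[c_l]$ of which it is a subquotient. Since $R_{12}R_{21}$ is scalar, the corresponding operator is, for generic $t$, proportional to the inverse of a product of the matrices $S_Z(c_l/t)$. These preserve $Z'$. The assertion follows for all $t$ by polynomiality.

Thus $\mathcal L_{F,Z}$ is defined for every polynomial module $Z$. It is compatible with subquotients and tensor products in $Z$.

## 6. Proof of Theorem B

### Step 1. Reduction to polynomial highest weights

Call a tuple of divisors *good* if it is a sum of tuples $\operatorname{div}E(\nu,e)$. We first reduce to the case where every $\operatorname{div}X_i$ is good.

For each generator $g$ in (F1), there is a pair $(u_0,v_0)$ such that $g+\delta(u_0,v_0)$ is good. This follows from (4):

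- At a node $i>M$, we have $g=\operatorname{div}E((1^{M+N-i}),u)$, and we take $u_0=v_0$.
- At the node $M$, we have $\delta(u,v)+\delta(v,u)=0$.
- At a node $i<M$, we have $g+\delta(u\langle-1\rangle,u\langle M\rangle)=\operatorname{div}E((M^N,M-i),u)$.

Also $\operatorname{div}E((a^N),u)=\delta(u,u\langle a\rangle)$. Hence $g+\delta(u,v)$ is good for all pairs
$$(u,v)=(u_0\langle-a\rangle,v_0\langle b\rangle),\qquad a,b\ge0.$$
These pairs are Zariski dense in $(\mathbb C^\times)^2$.

Consider the following conditions on $K=\mathrm{ev}_vK_c$:

- $K$ and all $K\otimes X_j$ are simple.
- For every cyclic (respectively simple) product $Z$ of the $X_j$ with distinct indices, $K\otimes Z$ is cyclic (respectively simple).

These are finitely many Zariski open conditions on $(c,v)$. Each is nonempty by (F3), (F5) and Lemma 1. So we can choose such a $K$ with $g+\operatorname{div}K$ good.

Replace $X_i$ by $X_i\otimes K$. Since $K$ commutes with every $X_j$, a product $Z$ involving $X_i$ becomes $K\otimes Z$. By the choice of $K$ and Lemma 2, its cyclicity and simplicity are unchanged. Repeating this for each generator in each original $\operatorname{div}X_i$ makes all the divisors good.

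### Step 2. Adding odd indices

From now on we work over $\widetilde U=U_q(\widehat{\mathfrak{gl}}(M|N+n))$. Split its indices into consecutive blocks
$$I_0<I_{\rm new}<I_1$$
of sizes $M,n,N$. Put
$$\operatorname{tr}=\operatorname{tr}_{I_0\cup I_1},\qquad\operatorname{tr}^{\rm odd}=\operatorname{tr}_{I_{\rm new}\cup I_1}.$$
These functors produce modules over $U$ and $U_{q^{-1}}(\widehat{\mathfrak{gl}}_{N+n})$ respectively.

By (F6), $\operatorname{tr}^{\rm odd}$ kills no nonzero polynomial module of degree at most $n$. Every module to which we apply it will have degree bounded independently of $n$. We take $n$ larger than this bound.

A simple polynomial module *survives* if its image under $\operatorname{tr}$ is nonzero. By (F6), $E(\nu,e)$ survives exactly when $\nu$ avoids the box $(N+1,M+1)$. Survival is preserved by $\vee$.

Let $\prec$ now denote the order
$$I_{\rm new}\prec I_0\prec I_1,$$
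with the usual order inside each block. If $P$ survives, then by Lemma 5(a) its $\prec$-highest vector is the highest $\ell$-weight vector of $\operatorname{tr}P$.

Write each $\operatorname{div}X_i$ as a sum of tuples $\operatorname{div}E(\nu,e)$. Let $P_i$ be the $\prec$-top factor of the product of the corresponding $\widetilde U$-modules $E(\nu,e)$. Then $P_i$ is polynomial, its labels do not depend on $n$, and $\operatorname{tr}P_i\simeq X_i$.

### Step 3. Forcing all composition factors to survive

In each of finitely many cosets of $q^{2\mathbb Z}$, choose a long open interval $(\alpha,\beta)$. Let $\Omega$ be the union of these intervals. A *wall* is a module
$$F=E\bigl((k^N,M^l),\ \alpha\langle N+l\rangle\bigr),\qquad k\ge M+1,\quad l\ge1,\quad\beta=\alpha\langle N+l+k\rangle.$$
There are finitely many walls. Each survives and has its labels in $\Omega$.

Walls are real. Indeed, $\operatorname{tr}^{\rm odd}F$ is a simple evaluation module of an ordinary quantum affine algebra, up to rescaling. The tensor square of such a module is simple by the criterion of [MTZ]. Hence $F\otimes F$ is simple, and so is $\operatorname{tr}F\otimes\operatorname{tr}F$.

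Call a polynomial module $Z$ with labels in $\Omega$ *stable* if $\mathcal L_{F,Z}(1)$ is invertible for every wall $F$.

**Proposition 8.**

(a) *Every composition factor of a product of stable modules survives.*

(b) *Let $P$ be a surviving simple module with labels in $\Omega$, and let $F_1,\dots,F_s$ be walls. Then $\operatorname{tr}(P\otimes F_1\otimes\dots\otimes F_s)$ is simple. If each wall occurs at least $\deg P$ times, then the $\prec$-top factor of this product is stable.*

*Proof.* (a) Stability passes to tensor products and subquotients. So suppose that $L$ is simple and stable, has labels $b_1,\dots,b_d$, and does not survive. Let $v$ be its $\prec$-highest vector.

Let $G=E(\nu,e)$ be any surviving evaluation module, with $\prec$-highest vector $f$ and dual covector $f^*$. For weight reasons,
$$\mathcal L_{G,L}(1)(f\otimes v)=\pm c_G\,v\otimes f.$$
The scalar $c_G$ is the eigenvalue on $v$ of the operator induced by
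$$\langle f^*|\,S_d^\circ(b_d)\cdots S_1^\circ(b_1)\,|f\rangle\in\operatorname{End}(W^{\otimes d}).$$
The $(\mathbf i,\mathbf j)$ entry of this operator vanishes if $i_r\prec j_r$ at the first position $r$ where $\mathbf i$ and $\mathbf j$ differ. So these operators, for all $G$, are triangular in one ordered basis. They preserve weights and submodules, and $v$ is a common eigenvector in a subquotient. Hence there is a single sequence $\mathbf i$, of the same weight as $v$, such that
$$c_G=\prod_r\lambda^G_{i_r}(b_r)\qquad\text{for all }G.$$
Here $\lambda_i^G$ is the eigenvalue of $s_{ii}^\circ$ on $f$.

Since $L$ does not survive, some $i_r$ lies in $I_{\rm new}$. Put $b=b_r$. For $i\in I_{\rm new}$ we have $\lambda^G_i(z)=1-z/e$. Therefore
$$\mathcal L_{G,L}(1)\text{ is singular for every surviving }G=E(\nu,b).\tag{6}$$
By (5), for each such $\nu$ some addable box $\square$ has $b\langle c(\square)\rangle\in\Omega$.

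Taking $\nu=(k^N)$ with $k\gg0$ gives $b\langle-N\rangle\in\Omega$. Taking $\nu=(M^l)$ with $l\gg0$ gives $b\langle M\rangle\in\Omega$. These two conditions say that $b$ is the evaluation parameter of a wall. Then (6) contradicts stability.

(b) The diagram of a wall $F$ has three addable boxes. Two of them have labels $\alpha$ and $\beta$, which lie outside $\Omega$. The third is $(N+1,M+1)$, and its component is killed by $\operatorname{tr}$. So (5) shows that
$$\mathcal L_{F,Z}(1)\text{ is invertible on }\operatorname{tr}(F\otimes Z)\tag{7}$$
whenever $Z$ has labels in $\Omega$.

By (7) and Corollary 4(a), $\operatorname{tr}(P\otimes F)$ is simple. Thus the $\prec$-top factor $P'$ of $P\otimes F$ is its only surviving composition factor. Iterating gives the first assertion.

For walls $F,F'$, the composite $\mathcal L_{F',F}(1/t)\mathcal L_{F,F'}(t)$ is scalar, by generic simplicity. By (7), it is nonzero at $t=1$. So walls are stable. Since $F$ is real, $\mathcal L_{F,F}(1)$ is a nonzero scalar.

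Let $o_F(Z)\ge0$ be the order of the pole of $\mathcal L_{F,Z}(t)^{-1}$ at $t=1$. It is subadditive on tensor products and does not increase on subquotients. By (5), $o_F(P)\le\deg P$. As walls are stable, $o_{F'}(P')\le o_{F'}(P)$ for every wall $F'$. It therefore suffices to show that
$$o_F(P')<o_F(P)\qquad\text{if }o:=o_F(P)>0.$$

Let $Q\subset P\otimes F$ be the image of $\mathcal L_{F,P}(1)$. By (7), $P'$ is a subquotient of $Q$. Let $\sigma:P\otimes F\to F\otimes P$ be the coefficient of $(t-1)^{-o}$ in $\mathcal L_{F,P}(t)^{-1}$. Then $\sigma\mathcal L_{F,P}(1)=0$, so $\sigma(Q)=0$. In
$$\mathcal L_{F,P\otimes F}(t)^{-1}=\bigl(\mathcal L_{F,P}(t)^{-1}\otimes1\bigr)\bigl(1\otimes\mathcal L_{F,F}(t)^{-1}\bigr),$$
the coefficient of $(t-1)^{-o}$ is a multiple of $\sigma\otimes1$. It vanishes on $Q\otimes F$. Hence $o_F(P')\le o_F(Q)<o$. ∎

Choose $\Omega$ to contain the labels of all $P_i^\vee$. Step 4 will require the intervals to be long enough, again independently of $n$. Fix $h\ge\max_i\deg P_i$, and define
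$$\widetilde P_i=\text{the $\prec$-top factor of }\ P_i\otimes\bigotimes_{F\text{ a wall}}(F^\vee)^{\otimes h}.$$
Apply Proposition 8 to the $P_i^\vee$ and to the walls, and dualize. This gives two properties.

**(P1)** Every composition factor of a product of the $\widetilde P_i$ survives.

**(P2)** We have $\operatorname{tr}\widetilde P_i\simeq X_i\otimes\bigotimes_F(\operatorname{tr}F^\vee)^{\otimes h}$. Each $\operatorname{tr}F^\vee$ is real, and its products with every $X_j$ and every $\operatorname{tr}F'^\vee$ are simple.

### Step 4. The two notions of top factor agree

**Proposition 9.** *If the intervals are long enough, then in any product of the $\widetilde P_i$ the $\prec$-top factor is also the $<$-top factor.*

*Proof.* Put $I'=I_0\cup I_{\rm new}$. Call an order *admissible* if $I_1$ comes last and each block carries its usual order. Both $<$ and $\prec$ are admissible. Any two admissible orders are joined by exchanges as in Lemma 5(b) inside $I'$.

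For each interval $(\alpha,\beta)$, put $\gamma=\alpha^{-1}\langle-M\rangle$. Different intervals give points $\gamma$ in different cosets.

Let $X$ be simple, and fix an admissible order. A *model* for $X$ is a finite family of $U_{I'}$-modules $\mathrm{ev}_\gamma L_\nu$, with parameters among these $\gamma$, with the following property. For all $i,j\in I'$, the divisor of $\lambda_i/\lambda_j$ on the highest vector of $X$ is the sum of the corresponding divisors for the members of the family.

**Claim.** *A model for one admissible order is a model for all of them. The difference between the highest weights of $X$ for two admissible orders is the sum of the corresponding differences for the members.*

Let $i\in I_{\rm new}$ and $j\in I_0$ be adjacent. By (4), a member contributes
$$[\gamma\langle m_i\rangle]-[\gamma\langle-m_j\rangle]$$
to $\operatorname{div}(\lambda_i/\lambda_j)$. By the removal rule in (F6), if the larger of the two indices has $m=0$, then so does the smaller, and the contribution vanishes.

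If $j$ is the larger index, all zeros in the coset of $\gamma$ are therefore $\ge\gamma$ and all poles are $<\gamma$. If $i$ is the larger, all zeros are $>\gamma$ and all poles are $\le\gamma$. In both cases there is no cancellation between members. So $D_+$ and $D_-$ in Lemma 5(b) are additive over the members. This proves the Claim.

*A model for $F^\vee$.* Let $F=E((k^N,M^l),e)$ be a wall, and use the order $<$. The odd indices remove all the rows. By (4), $\operatorname{div}F$ is the sum of the divisors of its columns $E((1^{s_c}),e\langle c-1\rangle)$ for $1\le c\le k$. Here $s_c=N+l$ for $c\le M$, and $s_c=N$ otherwise.

Duality preserves top factors, so $\operatorname{div}F^\vee$ is the sum of the divisors of the duals of these columns. We have $V^-_{s,a}\simeq E((1^s),a^{-1}q^{-2})$ by [Z1, §2.3]. Hence (3) gives
$$E((1^s),x)^\vee\simeq E((1^s),x^{-1}\langle s-1\rangle).$$
Columns of height $N$ contribute nothing to ratios within $I'$. The other $M$ dual columns have parameters $\gamma,\gamma\langle1\rangle,\dots,\gamma\langle M-1\rangle$. By (4), the single module $\mathrm{ev}_\gamma L_{(M^l)}$ is a model for $F^\vee$. By the Claim, it is also a model for the order $\prec$.

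*A model for $\widetilde P_i$.* Use the order $\prec$. On a surviving module, all $\lambda_k$ with $k\in I_{\rm new}$ equal one polynomial $\lambda_{\rm new}$. For the modules at hand and $j\in I_0$, write
$$\operatorname{div}(\lambda_j/\lambda_{\rm new})=\sum_xg_j(x)\bigl([x\langle-1\rangle]-[x]\bigr)$$
with $g_j$ finitely supported. These functions add when we take top factors.

For a surviving $E(\nu,e)$, the function $g_j$ is the indicator of $(e\langle-m_j\rangle,e]$. Hence for $P_i$ we have
$$0\le g_1\le\dots\le g_M\le\deg P_i,$$
and the supports do not depend on $\Omega$ or $n$. Take the intervals so long that these supports lie in the union of the intervals $(\beta^{-1}\langle N+1\rangle,\gamma]$.

For $F^\vee$, the function $g_j$ is the indicator of $(\gamma\langle-l\rangle,\gamma]$. As $F$ runs over the walls of one coset, these sets run over all nonempty final segments of $(\beta^{-1}\langle N+1\rangle,\gamma]$.

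Since $h\ge\deg P_i$, the functions $g_j$ of $\widetilde P_i$ are weakly increasing on each interval $(\beta^{-1}\langle N+1\rangle,\gamma]$, and they vanish elsewhere. They still satisfy $g_1\le\dots\le g_M$. So in each coset and for each integer $y\ge1$,
$$\{x:g_j(x)\ge y\}=(\gamma\langle-m_j(y)\rangle,\gamma],\qquad m_1(y)\le\dots\le m_M(y).$$
The diagrams with column lengths $m_M(y),\dots,m_1(y)$, evaluated at $\gamma$, form a model for $\widetilde P_i$.

*Conclusion.* Let $L$ be the $\prec$-top factor of a product of the $\widetilde P_i$. The union of the models of the factors is a model for $L$. By the Claim, the $<$-highest weight of $L$ is the sum of the $<$-highest weights of the factors. So $L$ is the $<$-top factor. ∎

### Step 5. End of the proof

Put $N'=N+n$ and $Y_i=\operatorname{tr}^{\rm odd}\widetilde P_i$. These modules are simple by Lemma 7. For distinct indices, let
$$Z=\widetilde P_{i_1}\otimes\dots\otimes\widetilde P_{i_k}.$$
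Let $v_\prec$ and $v_<$ be the products of the highest vectors for the two orders. By Lemma 5(a), they are the highest $\ell$-weight vectors of $\operatorname{tr}Z$ and $\operatorname{tr}^{\rm odd}Z$ respectively.

By (P1) and the choice of $n$, neither truncation kills a composition factor of $Z$. So $\operatorname{tr}Z$ and $\operatorname{tr}^{\rm odd}Z$ have the same length. In particular, one is simple if and only if the other is. For the same reason, Lemma 7 gives
$$\operatorname{tr}Z\text{ is cyclic}\iff Z=\widetilde Uv_\prec,\qquad\operatorname{tr}^{\rm odd}Z\text{ is cyclic}\iff Z=\widetilde Uv_<.$$
A submodule of $Z$ contains $v_\prec$ exactly when it has the $\prec$-top factor as a composition factor. The same holds for $v_<$. So Proposition 9 gives $\widetilde Uv_\prec=\widetilde Uv_<$.

Finally, $\operatorname{tr}^{\rm odd}Z=Y_{i_1}\otimes\dots\otimes Y_{i_k}$. By (P2) and Corollary 4(b), $\operatorname{tr}Z$ is cyclic (respectively simple) if and only if $X_{i_1}\otimes\dots\otimes X_{i_k}$ is. This proves Theorem B. ∎

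## 7. Proof of Theorem A

Necessity is Lemma 2.

For sufficiency, note first that Theorem H applies to $U_{q^{-1}}(\widehat{\mathfrak{gl}}_{N'})$. This algebra is generated by its quantum affine $\mathfrak{sl}_{N'}$ Hopf subalgebra, the elements $s_{ii}(0)^{\pm1}$, and the coefficients of the quantum determinants (see [FM]). The quantum determinants are central and group-like, so they act by scalars on a product of simple modules. Such a product therefore has the same submodules over both algebras. Theorem H is also unchanged if the coproduct is replaced by its opposite.

Suppose that $X_i\otimes X_j$ is cyclic (respectively simple) for all $i<j$. By Theorem B, so is $Y_i\otimes Y_j$. By Theorem H, so is $Y_1\otimes\dots\otimes Y_p$. By Theorem B again, so is $X_1\otimes\dots\otimes X_p$. ∎

## References

- [BKK] G. Benkart, S.-J. Kang, M. Kashiwara, *Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$*, J. Amer. Math. Soc. 13 (2000).
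- [CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.
- [FLZ] V. Futorny, Z. Li, J. Zhang, *Irreducibility of the tensor product of Yangian $\mathrm Y(\mathfrak{gl}_{m|n})$ evaluation modules*, arXiv:2607.24334.
- [FM] E. Frenkel, E. Mukhin, *The Hopf algebra $\operatorname{Rep}U_q\widehat{\mathfrak{gl}}_\infty$*, Selecta Math. 8 (2002).
- [GM] M. Gurevich, A. Mínguez, *Cyclic representations of general linear $p$-adic groups*, arXiv:2006.04118.
- [H1] D. Hernandez, *Simple tensor products*, Invent. Math. 181 (2010); arXiv:0907.3002.
- [H2] D. Hernandez, *Cyclicity and $R$-matrices*, Selecta Math. 25 (2019); arXiv:1710.05756.
- [KKKO1] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. 151 (2015).
- [KKKO2] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018).
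- [KL] J.-H. Kwon, S.-M. Lee, *Super duality for quantum affine algebras of type $A$*, arXiv:2010.06508.
- [LM] K. Lu, E. Mukhin, *Jacobi–Trudi identity and Drinfeld functor for super Yangian*, Int. Math. Res. Not. (2021).
- [Lu] K. Lu, *A note on odd reflections of super Yangian and Bethe ansatz*, Lett. Math. Phys. 112 (2022).
- [LZ] H. Lin, H. Zhang, *Representations of quantum affine general linear superalgebras at arbitrary 01-sequences*, arXiv:2511.02393.
- [Mi] H. Mitsuhashi, *Schur–Weyl reciprocity between the quantum superalgebra and the Iwahori–Hecke algebra*, Algebr. Represent. Theory 9 (2006).
- [Mo] A. Molev, *Odd reflections in the Yangian associated with $\mathfrak{gl}(m|n)$*, Lett. Math. Phys. 112 (2022).
- [MTZ] A. Molev, V. Tolstoy, R. B. Zhang, *On irreducibility of tensor products of evaluation modules for the quantum affine algebra*, arXiv:math/0309468.
- [NT] M. Nazarov, V. Tarasov, *On irreducibility of tensor products of Yangian modules associated with skew Young diagrams*, Duke Math. J. 112 (2002).
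- [Z1] Huafeng Zhang, *Fundamental representations of quantum affine superalgebras and $R$-matrices*, arXiv:1506.06093.
- [Z2] Huafeng Zhang, *RTT realization of quantum affine superalgebras and tensor products*, arXiv:1407.7001.
- [Z3] Huafeng Zhang, *Length-two representations of quantum affine superalgebras and Baxter operators*, arXiv:1612.09476.
- [Zr] R. B. Zhang, *Finite dimensional irreducible representations of the quantum supergroup $U_q(\mathfrak{gl}(m/n))$*, J. Math. Phys. 34 (1993).
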